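# Graph Sketching at Lossless Speed: Dynamic Connectivity and Cut Sparsifiers

Claude

*Autonomous unpublished manuscript*

## Abstract

Graph sketches let a dynamic connectivity structure discard most of its edges, but so far at a high price in time. The best published sketch-based structures spend $O(\log^4 n)$ time per update, whereas structures that store every edge need only $O(\log n(\log\log n)^2)$.

We show that, for amortized time, this price is unnecessary. A sparse connectivity certificate of a fully dynamic graph can be maintained explicitly in the optimal $O(n\log^2 n)$ words, with $O((\log\log n)^4)$ update time and $O(1)$ changes per update. A variant compresses any linear-space dynamic connectivity algorithm to $O(\min\{n+m,\ n\log n\log(2+m/n)\})$ words. It keeps the query time and adds $O(\log n)$ to the update time, which is no more than the cell-probe lower bound for the problem. We also obtain an algorithm whose time and space are simultaneously optimal up to $(\log\log n)^{O(1)}$ factors. Finally, we maintain a $(1\pm\varepsilon)$ cut sparsifier in $\tilde O(n/\varepsilon^2)$ words with $O((\log\log n)^3)$ update time, independent of $\varepsilon$.

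The main ingredient is a one-sided peeling lemma. When a component of a random edge sample splits, all edges between the two parts can be recovered from small sketches of either part alone, even if there are polynomially many such edges.

## 1 Introduction

A dynamic connectivity structure processes edge insertions and deletions on a graph with $n$ vertices and $m$ current edges, and reports whether two vertices are connected. Two lines of work address its cost.

*Lossless* structures store all $m$ edges. The fastest has amortized update time $O(\log n(\log\log n)^2)$ [13], close to the $\Omega(\log n)$ lower bound [20, 21].

*Sketch-based* structures [3, 15, 10] store linear summaries of the edges. They can run in $O(n\log^2 n)$ words, which is optimal if a spanning forest must be recoverable [18], but their update time is $O(\log^4 n)$ [10].

De Man, Gill, Bender, Dhulipala and Tench [7] combined the two approaches. Write

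$$S(n,m)=n\log n\log(2+m/n).$$

Their hybrid algorithm uses $O(\min\{n+m,S(n,m)\})$ words, so it is never larger than either alternative. Its amortized update time is still $O(\log^4 n)$. A later structure of Cheung et al. [6] is faster only when the total number of deletions is $n^{o(1)}$. This leaves the time half of the comparison unresolved.

> **Question.** Can a dynamic graph algorithm be as small as a sketch and as fast as the best lossless algorithm?

We answer yes for connectivity, and extend the answer to problems determined by approximate cut values.

**Technical Insights.** We use the sketch only as a filter. It emits a sparse subgraph that changes slowly, and a lossless algorithm answers queries on that subgraph. New edges pass through the filter directly and are absorbed into the sketch in batches. Between batches, the sketched graph only loses edges. The filter then follows Thorup [22]: it samples the edges recursively and emits those that join different components of the sample. Three obstacles arise.

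1. When a sampled component splits into $A$ and $B$, every edge between them must be emitted. Aamand et al. [1] showed that there can be $\Omega(n^{1/3})$ such edges, far more than the sum of the vertex sketches of $A$ can encode.

2. In optimal space a batch holds only $O(n\log^2 n)$ updates, and these must pay for all splits. We can afford to inspect the smaller side of a split, but not the larger one.

3. Our analysis uses fully independent sampling, and there is no room for a random bit per edge.

We overcome the first two by *peeling* the smaller side. We replay the order in which its sampled edges join it together, and decode each intermediate cluster. For the third, we show that success depends on only $O(n)$ adaptively chosen hash values per sampling level.

### 1.1 Our Contributions

A *certificate* is a subgraph with the same connected components as the input. Its *recourse* is the number of edge changes it undergoes per update.

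**Theorem 1.1 (Dynamic Certificate).** *A certificate of a fully dynamic graph can be maintained explicitly, with $O(1)$ amortized recourse, within either of the following bounds.*

- *(a) $O(\min\{n+m,S(n,m)\})$ words and $O(\log n)$ amortized update time. The certificate has $O(n\log n\log\log n)$ edges.*
- *(b) $O(\min\{n+m,n\log^2 n\})$ words and $O((\log\log n)^4)$ amortized update time.*

The $O(n\log^2 n)$ space in (b) is optimal [18]. Its update time is exponentially below the $\Theta(\log n)$ of the streaming algorithm in [7], which produces a spanning forest only when asked.

**Theorem 1.2 (Connectivity at Lossless Speed).**

- *(a) Suppose a dynamic connectivity algorithm has amortized update time $U$, query time $Q$ and space $O(n+m)$. Then there is one with amortized update time $O(U+\log n)$, query time $Q$ and space $O(\min\{n+m,S(n,m)\})$.*
- *(b) There is a dynamic connectivity algorithm with amortized update time $O(\log n(\log\log n)^2)$, query time $O(\log n/\log\log\log n)$ and space $O(n\log^2 n(\log\log n)^3)$.*

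Any algorithm with $Q\le n^{1-\Omega(1)}$ has $U=\Omega(\log n)$ [21]. So the slowdown in (a) is a constant factor, for future lossless algorithms as well as current ones.

The conclusion of [7] proposes carrying hybrid sketching over to sparsifiers. We do so for cuts.

**Theorem 1.3 (Dynamic Cut Sparsifier).** *For $0<\varepsilon<1$, a $(1\pm\varepsilon)$ cut sparsifier of a fully dynamic graph can be maintained explicitly in $\tilde O(n/\varepsilon^2)$ words, with $O((\log\log n)^3)$ amortized update time and $O(1)$ amortized recourse.*

The dynamic cut sparsifier of Abraham et al. [2] stores all edges and takes $O(\varepsilon^{-2}\log^5 n)$ amortized time. Streaming sparsifiers [4, 11, 17] use small space, but are decoded from scratch on request.

**Closest Earlier Work.** The certificate we maintain on old edges is Thorup's [22]. Its size bound is the sampling argument of Karger, Klein and Tarjan [16]. Peeling by sparse recovery appears in Goel, Kapralov and Post [11].

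Aamand et al. [1] avoid obstacle 1 with a different certificate, built by alternating sampling rounds with the removal of small cuts. Their algorithm is decremental and lossless, with total time $O(m+n\log^7 n)$. Property (P1) in Appendix B adapts their argument. The one-sided recovery of Lemma 3.1(ii), and the data structures built on it, are new to our knowledge.

**Scope.** Our algorithms are Monte Carlo and assume an oblivious adversary. Their bounds are amortized, so they do not improve the worst-case guarantee of [10].

## 2 Preliminaries

### 2.1 Dynamic Graph Model

The graph is simple and unweighted, has vertex set $V$, and starts with no edges. It receives a sequence of $n^{O(1)}$ valid updates, fixed in advance. Words have $\Theta(\log n)$ bits, and $\tilde O$ hides factors polylogarithmic in $n$.

*With high probability* (w.h.p.) means with probability $1-n^{-\gamma}$, for any desired constant $\gamma$. Correctness and space bounds hold w.h.p. throughout the sequence. Time and recourse bounds are amortized and in expectation, counted on executions where no such guarantee fails. Explicit edge sets are stored in hash tables with adjacency lists.

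For an edge set $D$ and $C\subseteq V$, let $\partial_D C$ be the set of edges of $D$ with exactly one endpoint in $C$.

### 2.2 Hashing and Linear Sketching

**Uniform Hashing.** Let $n\le q\le n^{O(1)}$. A random function on vertex pairs is *$q$-uniform* if, for every fixed set of at most $q$ pairs, there is an event of probability $1-n^{-\gamma}$ given which the values on that set are independent and uniform. Pagh and Pagh [19] construct such functions, for any range of polynomial size, with $O(q)$ words, $O(q)$ setup time and $O(1)$ evaluation time.

These functions also withstand adaptive probing. A similar observation is used in [5].

**Lemma 2.1.** *Suppose a deterministic procedure adaptively reads at most $q$ values from each of $O(1)$ independent functions. If it accepts w.h.p. when the functions are truly random, then it accepts w.h.p. when they are $q$-uniform.*

*Proof.* An accepting transcript fixes at most $q$ arguments and values of each function. Its probability is therefore at least $(1-n^{-\gamma})^{O(1)}$ times its probability under truly random functions. Sum over accepting transcripts. ∎

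**Recovery Sketches.** We sketch vectors $x$ indexed by vertex pairs, with entries in $\{-1,0,1\}$. A *recovery sketch of capacity $k$* is a linear sketch whose decoder, w.h.p., returns $x$ if $\|x\|_0\le k$ and "dense" otherwise. Appendix A assembles the following from standard tools.

**Lemma 2.2.**

- *(a) For $k=\Theta(\log n)$ there is a recovery sketch of $O(k)$ words. Adding two sketches and decoding each take $O(k)$ expected time. Applying $j\le k$ coordinate updates takes $O(\min\{jk,\ k\log^3 k\})$ time.*
- *(b) For $\log n\le k\le n^{O(1)}$ there is a recovery sketch of $O(k)$ words with amortized update time $O((\log\log n)^3)$. Adding and decoding take $O(k(\log\log n)^3)$ expected time.*

*In both cases, compatible sketches share $O(n+k)$ words of randomness.*

To *sketch an edge set $D$*, we store at each vertex a sketch of its signed incidence vector in $D$, as in [3]. The sum of these sketches over $C$ is a sketch of $\partial_D C$.

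Our algorithms sort each decoded boundary and use nothing else from the decoder. The correct output is unique, so the vectors decoded in an error-free execution do not depend on the sketch's randomness. Hence Lemma 2.2 applies to all of them.

### 2.3 Dynamic Connectivity and Sparsification

We use two published results.

**Cluster Forest [23].** Dynamic connectivity can be solved deterministically in $O(n+m)$ words, with amortized update time $O(\log^2 n/\log\log n)$ and query time $O(\log n/\log\log n)$.

**Sampling by Connectivity [9].** Let $\lambda_e$ be the edge connectivity between the endpoints of $e$. Keep each edge independently with probability $p_e\ge\min\{1,C_0\log^2 n/(\delta^2\lambda_e)\}$ and give it weight $1/p_e$, where $C_0$ is a large constant. Then w.h.p. every cut is preserved within a factor $1\pm\delta$.

## 3 One-Sided Peeling

Fix $T=\Theta(\log n)$ with a large constant, and an integer $2\le r\le n^{O(1)}$. An *$r$-timing* of a graph $\Gamma$ gives each edge an independent *time*, distributed as follows.

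| Time | $0$ | each of $1,\dots,T$ | $T+1$ | $\infty$ |
|---|---|---|---|---|
| Probability | $\frac1{4r}$ | $\frac1{4rT}$ | $\frac1{2r}$ | $1-\frac1r$ |

The *sample* consists of the edges with finite time. Let $\mathcal Q_t$ be the partition of $V$ into the components formed by edges of time at most $t$. We call its parts *classes*. Set $\theta=8rT$ and $k=2\theta$.

Algorithm 1 takes a set $D\subseteq\Gamma$ of *hidden* edges and a union $A$ of components of the sample. To *expose* an edge is to remove it from $D$ and store it explicitly.

```
Algorithm 1: Peel(A, D)
  for t = 0, 1, ..., T:
      for each class C of Q_t contained in A:
          if at most k edges of D leave C:
              expose all edges of D that leave C
```

If $D$ is sketched with capacity $k$, then Peel decodes only sums of sketches of vertices in $A$.

**Lemma 3.1 (One-Sided Peeling).** *Fix $\Gamma$. Let the time of each edge be determined by its values under $O(1)$ independent $8rn$-uniform functions, in such a way that truly random functions would give an $r$-timing. Then w.h.p. the following hold for every $D\subseteq\Gamma$.*

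- *(i) After* Peel$(V,D)$*, no edge of $D$ joins different components of the sample.*
- *(ii) Let $A\ne B$ be components of the sample, and suppose every edge of $\partial_D A$ ends in $B$. After* Peel$(A,D)$*, the set $\partial_D A$ is empty.*

**Analysis.** The proof is in Appendix B. Although $A$ and $B$ may share many edges, each class of $\mathcal Q_T$ inside $A$ shares at most $\theta$ with $B$. Otherwise an edge of time $T+1$ would have joined them. So half of the capacity $k$ suffices for the edges to $B$, and the other half suffices to clear the edges inside $A$.

We also use a deterministic bound.

**Observation 3.2.** *During any period in which $D$ gains no edges, all calls to* Peel *together expose fewer than $nk$ edges.*

Indeed, each nonempty exposure removes at most $k$ edges and increases the number of components of $(V,D)$.

## 4 Dynamic Connectivity Certificates

This section describes the structure behind Theorems 1.1 and 1.2. Throughout it, $r=2$, so $k=32T=\Theta(\log n)$.

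### 4.1 Levels and Critical Edges

Let $L=\Theta(\log n)$. Take independent $16n$-uniform functions $h_0,\dots,h_{L+1}$ with range $\{0,1\}\times[T]$. The *level* of a pair $e$ is the least $i$ for which the first coordinate of $h_i(e)$ is $0$. Its *round* is the second coordinate of that value. W.h.p. all levels are below $L$, and computing one takes $O(1)$ expected time.

Order edges by decreasing level, then by increasing round, then by name. Let $\mathrm{MSF}(G)$ be the minimum spanning forest in this order, and let $G_i$ consist of the edges of $G$ of level at least $i$.

An edge of level $i$ is *critical* if it joins different components of $G_{i+1}$. Every edge of $\mathrm{MSF}(G)$ is critical.

The functions $h_i,h_{i+1},h_{i+2}$ assign times to $G_i$ as follows.

| Level | at least $i+3$ | $i+2$ | $i+1$ | $i$ |
|---|---|---|---|---|
| Time | $0$ | its round | $T+1$ | $\infty$ |

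This meets the hypothesis of Lemma 3.1 with $r=2$, and the sample is $G_{i+1}$. The edges of time at most $t$ form a prefix of our order. Hence every $\mathcal Q_t$ can be computed from any subgraph of $G_{i+1}$ that contains $\mathrm{MSF}(G_{i+1})$.

**Lemma 4.1.** *Let $G$ have $m_0$ edges, all of level at least $a$, and let it undergo deletions. Suppose $G$ and the deletions are independent of $h_a,h_{a+1},\dots$. Then w.h.p.:*

- *(a) at each level, at most $4n$ distinct edges are ever critical;*
- *(b) $\sum_{i\ge a}\min\{n,|G_i|\}=O(n\log(2+m_0/n))$.*

### 4.2 Blocks

The structure $\mathrm{Block}(a,b,N)$ receives a fully dynamic graph whose edges have level at least $a$. It handles levels $a,\dots,b-1$ itself and works in phases of $N$ updates.

Edges inserted in the current phase are kept in an explicit *buffer*. The remaining edges form the *old graph* $G$, which only loses edges during a phase. The graph $G_b$ is passed to a substructure, which maintains an explicit $F$ with $\mathrm{MSF}(G_b)\subseteq F\subseteq G_b$. When $b=L$, there is no substructure and $F$ is empty.

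**Algorithm Structure.** For $a\le i<b$, the old edges of level $i$ are divided into a sketched hidden set $D_i$ and an explicit exposed set $X_i$. We maintain the following invariant.

> The set $H_i$ of critical edges of level $i$ is contained in $X_i$ and is stored explicitly.

For $a\le i\le b$, let $K_i=F\cup H_i\cup\dots\cup H_{b-1}$. Each $K_i$ is kept in adjacency lists and in a Cluster Forest. By the invariant, $\mathrm{MSF}(G_i)\subseteq K_i\subseteq G_i$.

The *output* of the block is $K_a$ together with the buffer. It contains the minimum spanning forest of the whole input.

**Processing Updates.** Insertions, and deletions of buffered edges, change only the buffer. Algorithm 2 handles the remaining cases. Every change to $F$ or to some $H_i$ is applied at once to the affected $K_j$. Peeling at level $i$ uses the timing of $G_i$, with the classes computed from $K_{i+1}$.

```
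Algorithm 2: Block(a, b, N)

NewPhase():
  move each buffered or exposed edge of level i < b into D_i
  insert the buffered edges of level >= b into the substructure
  empty every H_i
  for i = b-1 down to a:
      Peel(V, D_i)
      H_i <- edges of X_i joining different components of K_{i+1}

DeleteOld(e = {u,v}):
  l <- level of e
  if l >= b: delete e from the substructure
  else:      remove e from D_l, or from X_l and H_l
  if e was not in K_a before this call: return
  for i = min(l,b)-1 down to a:
      if u and v are connected in K_{i+1}: return
      A <- the cheaper of the components of u and v in K_{i+1}
      Peel(A, D_i)
      add to H_i every edge of X_i that leaves A
```

To find the cheaper component, give each vertex $x$ the weight

$$\omega(x)=k+\deg_{K_{i+1}}(x)+\deg_{X_i}(x).$$

Search $K_{i+1}$ from $u$ and from $v$ in lockstep, as in [8], spending $\Theta(\omega(x))$ steps on each vertex $x$. Let $A$ be the component whose search finishes first.

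**Lemma 4.2.** *Suppose the block's input is independent of $h_a,h_{a+1},\dots$, and that $|F|=O(n\log n)$ at all times. Then w.h.p. the invariant holds after every update.*

*Let $\Lambda=b-a$. Consider a phase that starts with $m_0$ old edges and in which $F$ changes $f$ times.*

- *(a) Each input update costs $O(1)$ expected time and $O(1)$ sketch updates. All other work, excluding the substructure, takes expected time*
$$O\!\left(\Lambda n\log^2 n+(\Lambda n+f)\,\Lambda\,\frac{\log^2 n}{\log\log n}\right).$$
- *(b) Calls to* Peel *read $O(\Lambda(n\log n+f))$ vertex sketches.*
- *(c) The output changes $O(N+\Lambda n+f)$ times and has $O(N+|F|+n\log(2+m_0/n))$ edges.*
- *(d) The block uses $O(N+S(n,m_0)+\Lambda|F|)$ words.*

Taking $b=L$ and $N=n$ already gives a complete, but slow, structure.

**Corollary 4.3.** *$\mathrm{Block}(a,L,n)$ has amortized update time $O(\log^4 n)$, amortized recourse $O(\log n)$, output size $O(n\log(2+m/n))$ and space $O(S(n,m))$.*

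### 4.3 The Hybrid Algorithm

Let $b=\lceil4\log_2\log_2 n\rceil$. Set $M=\Theta(n\log n\log\log n)$ for Theorem 1.1(a), and $M=\Theta(n\log^2 n)$ for Theorem 1.1(b).

**Sparse Mode.** The algorithm starts by storing and outputting the whole graph. When $m$ reaches $2M$, it enters dense mode with fresh randomness. The first call to NewPhase treats all current edges as buffered.

**Dense Mode.** The algorithm runs $\mathrm{Block}(0,b,M/2)$, with $\mathrm{Block}(b,L,n)$ as its substructure. It also keeps one recovery sketch of capacity $M$ for the indicator vector of the whole edge set. If $m\le M$ at the end of a phase, it decodes this sketch and returns to sparse mode.

**Analysis.** Only an $O(\log^{-4}n)$ fraction of the updates reaches the slow substructure. The upper block has $O(\log\log n)$ levels, so its other work is $O(n\log^2 n\log\log n)$ per phase. This is spread over $M/2$ updates. Appendix C gives the full proofs.

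## 5 Dynamic Cut Sparsifiers

For Theorem 1.3, we keep every edge of low connectivity explicit. The remaining edges can safely be sampled.

**Lemma 5.1 (Filter).** *For $c\le n$, there is a structure of $\tilde O(cn)$ words that divides a fully dynamic graph into an explicit set $W$ and a hidden set $D$, and reports all changes to both. W.h.p. the endpoints of every edge in $D$ are $c$-edge-connected.*

*The amortized update time is $O((\log\log n)^3)$. In the first $x$ updates, $D$ changes at most $3x/2$ times and $W$ changes $O(x)$ times.*

**Algorithm Structure.** Let $J=\Theta(\log n)$, $\delta=\varepsilon/(8J)$ and $c=\lceil2C_0\delta^{-2}\log^2 n\rceil$. If $c>n$, we can afford to store the whole graph.

Otherwise, let $G^0$ be the input. For $0\le j<J$, an independent filter divides $G^j$ into $W^j$ and $D^j$. We set

$$G^{j+1}=\{e\in D^j:\sigma_j(e)=1\},$$

where $\sigma_j$ is an independent $2cn$-uniform function with range $\{0,1\}$. The sparsifier gives weight $2^j$ to each edge of $W^j$.

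**Analysis.** Repeated halving is a standard route to sparsifiers [2, 4]. Here each filter passes on so few changes that the update rates decrease geometrically with $j$. The whole chain therefore costs only a constant factor more time than its first filter. Appendix D gives the proofs.

## 6 Conclusion

In amortized time, storing a graph as a sketch does not slow down dynamic connectivity. Nor does it add more than $(\log\log n)^{O(1)}$ time per update to computations that can run on a cut sparsifier. Time and space can be optimized separately: a filter determines the space, and a lossless algorithm determines the time.

We do not know whether the filter can be made worst-case, whether its update time can be made constant, or whether it extends to spectral sparsifiers. We have not implemented it.

## A Recovery Sketch Analysis

*Proof of Lemma 2.2(a).* Work modulo a prime $p$ that is a large polynomial in $n$. Give each pair $e=\{u,v\}$, with $u<v$, a distinct name $z_e\in[n^2]$. Give it also the fingerprint $g_e=\alpha_u\beta_v$, where all $\alpha_u,\beta_v\in\mathbb F_p$ are independent and uniform. A fixed nonzero vector $y$ has $\sum_e y_eg_e=0$ with probability at most $2/p$.

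The sketch has two parts:

- the power sums $\sum_e x_ez_e^j$ for $0\le j<2k$;
- an invertible Bloom lookup table [12] made of $d$ tables of $16k$ cells, for a large constant $d$.

Each table has its own $n$-uniform hash function. A cell stores $(\sum x_e,\sum x_ez_e,\sum x_eg_e)$, summed over the pairs hashed to it.

**Decoding.** If a cell holds a single nonzero entry, its first two fields identify that entry. The third field checks this candidate, and also tests whether the cell is empty. W.h.p. all these checks are correct. The decoder has three steps.

1. If more than $k$ cells of the first table are nonempty, return "dense".
2. Repeatedly extract an entry that is alone in some cell, and subtract it from a copy of the tables. If the tables become empty, then $x$ is known and we answer accordingly.
3. Otherwise, use Berlekamp–Massey and root finding to compute the unique $k$-sparse vector with the stored power sums, if there is one. Return it if its fingerprint equals that of $x$. In all other cases return "dense".

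The answer is correct w.h.p. Steps 1 and 2 take $O(k)$ time, and step 3 takes $\log^{O(1)}n$ expected time.

We bound the probability of reaching step 3. Up to the $n^{-\gamma}$ hashing error, $s\le2k$ given keys occupy at most $s/2$ cells of one table with probability at most

$$\binom{16k}{\lfloor s/2\rfloor}\Big(\frac{s}{32k}\Big)^s\le\Big(\frac{es}{32k}\Big)^{s/2}.$$

If $\|x\|_0>2k$, apply this to $2k$ keys of the support. Step 1 then answers except with probability $(e/16)^k$.

If $\|x\|_0\le2k$, step 2 stalls only if some $s\ge2$ keys occupy at most $s/2$ cells in every table. This has probability at most

$$\sum_{s=2}^{2k}\binom{2k}{s}\Big(\frac{es}{32k}\Big)^{ds/2}=O(k^{2-d}).$$

For large $d$, the expected decoding time is therefore $O(k)$.

**Updates.** A single update takes $O(k)$ time. For a batch $y$ of at most $k$ updates we use fast polynomial arithmetic, as in [14]. The power sums of $y$ are the first $2k$ coefficients of the series $\sum_e y_e/(1-z_eZ)$. Add these fractions along a balanced binary tree, and then perform one power-series division. This takes $O(k\log^3k)$ time. ∎

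*Proof of Lemma 2.2(b).* Hash the coordinates into $\lceil k/\log n\rceil$ buckets with a $\max\{n,k\}$-uniform function. Give each bucket a sketch from part (a), of capacity $k_0=\Theta(\log n)$. If $\|x\|_0\le k$, a Chernoff bound shows that w.h.p. no bucket exceeds its capacity. So we decode every bucket, and return "dense" if some bucket does or if more than $k$ entries are found.

Each bucket queues its updates. It applies them when $k_0$ have accumulated, or when the bucket is read. The time bounds follow from part (a). ∎

## B One-Sided Peeling Proofs

*Proof of Lemma 3.1.* We isolate two properties of the times. We show that they imply the lemma, that they hold under full independence, and that few hash values determine them.

**Two properties.** Let $Y_0$ be the set of edges of $\Gamma$ joining different classes of $\mathcal Q_0$. Call a class $C\in\mathcal Q_t$ *light* if $|\partial_{Y_t}C|\le\theta$, and *heavy* otherwise. Let $Y_{t+1}$ consist of the edges of $Y_t$ that leave no light class of $\mathcal Q_t$ and that join different classes of $\mathcal Q_{t+1}$. The properties are:

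- **(P1)** $Y_T=\emptyset$.
- **(P2)** For every $C\in\mathcal Q_T$ and every component $B$ of the sample disjoint from $C$, at most $\theta$ edges of $\Gamma$ join $C$ to $B$.

Neither property mentions $D$.

**The properties imply the lemma.** We treat (i) as the case $A=V$, $B=\emptyset$. We claim that at the start of iteration $t$, every edge of $D$ that lies inside $A$ and joins different classes of $\mathcal Q_t$ belongs to $Y_t$. For $t=0$ this is the definition of $Y_0$.

Assume the claim for $t$, and let $C\subseteq A$ be a light class of $\mathcal Q_t$. By the claim, at most $\theta$ edges of $\partial_DC$ end in $A$. All others end in $B$. There are at most $\theta$ of those, by (P2) applied to the class of $\mathcal Q_T$ containing $C$. So $|\partial_DC|\le k$, and iteration $t$ exposes all of $\partial_DC$.

Hence an edge that is still hidden after iteration $t$ leaves no light class in $A$. This gives the claim for $t+1$.

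By (P1), every class of $\mathcal Q_T$ is light. So after iteration $T$, no hidden edge leaves any class of $\mathcal Q_T$ in $A$. Components of the sample are unions of classes of $\mathcal Q_T$, so both (i) and (ii) follow.

**(P1) under full independence.** Let $a_t$ be the number of classes of $\mathcal Q_t$ touched by $Y_t$. Fix $t<T$, and condition on which edges have each of the times $0,\dots,t$. This determines $\mathcal Q_t$ and $Y_t$.

Every edge of $Y_t$ has time greater than $t$. These edges have time $t+1$ independently, each with probability at least $1/(4rT)$. Call a heavy class *stuck* if none of its edges in $Y_t$ has time $t+1$. A heavy class is stuck with probability at most $e^{-\theta/(4rT)}=e^{-2}<1/4$.

A class of $\mathcal Q_{t+1}$ touched by $Y_{t+1}$ contains a heavy class of $\mathcal Q_t$. Either that class is stuck, or it has merged with another class touched by $Y_t$. Thus $a_{t+1}$ is at most $a_t/2$ plus the number of stuck classes. It follows that $\mathbb E[a_{t+1}]\le\frac34\mathbb E[a_t]$, so (P1) fails with probability at most $n(3/4)^T$.

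**(P2) under full independence.** Condition on which edges have each of the times $0,\dots,T$, and fix $C\in\mathcal Q_T$. Condition further on the times of all edges with no endpoint in $C$. This determines the components of the sample restricted to $V\setminus C$. The edges leaving $C$ still have time $T+1$ independently, each with probability at least $1/(2r)$.

A component $B$ of the sample that is disjoint from $C$ must be one of the components just determined, and must have no sampled edge to $C$. For a candidate with more than $\theta$ edges to $C$, this has probability at most $e^{-\theta/(2r)}=e^{-4T}$. There are at most $n$ choices of $C$ and $n$ candidates for each. So (P2) fails with probability at most $n^2e^{-4T}$.

**Few hash values suffice.** Scan the edges of $\Gamma$ in a fixed order. Read the time of an edge only if its endpoints are not yet connected by time-$0$ edges read earlier.

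Under full independence, each read finds time $0$ with probability $1/(4r)$. This can happen at most $n-1$ times, since each occurrence merges two components. By a Chernoff bound, the scan makes at most $8rn$ reads except with probability $e^{-\Omega(n)}$.

When the scan ends, $\mathcal Q_0$ is known and every unread edge lies inside one of its classes. The values read therefore determine every $\mathcal Q_t$, every $Y_t$ and the components of the sample. So they determine whether (P1) and (P2) hold.

Let the procedure accept if it finishes within $8rn$ reads and both properties hold. It accepts w.h.p. under full independence, and Lemma 2.1 completes the proof. ∎

## C Dynamic Certificate Proofs

### C.1 Proof of Lemma 4.1

Fix $i$ and condition on $h_0,\dots,h_{i-1}$ and on the input. This fixes $G_i$ and its deletion order.

(a) Scan $G_i$ in reverse order of deletion, starting with the edges that are never deleted. Read $h_i(e)$ only if the endpoints of $e$ are not connected by edges of $G_{i+1}$ read earlier.

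Suppose $e$ is not read. Whenever $e$ is present, so are all edges scanned before it. Hence its endpoints are connected in $G_{i+1}$, and $e$ is never critical.

Under full independence, each read finds an edge of $G_{i+1}$ with probability $1/2$, and this can happen at most $n-1$ times. So w.h.p. there are at most $4n$ reads. Now apply Lemma 2.1.

(b) Divide $G_i$ into groups of $n$ edges and one smaller group. The function $h_i$ is w.h.p. uniform on any one group. A Chernoff bound in each group, followed by a union bound, gives

$$|G_{i+1}|\le\tfrac23|G_i|+O(\log n).$$

Hence $|G_i|\le(2/3)^{i-a}m_0+O(\log n)$. Summing over the $O(\log n)$ levels proves the claim. ∎

### C.2 Proof of Lemma 4.2

At every moment, $G_i$ is independent of $h_i,h_{i+1},h_{i+2}$. By a union bound, we may assume Lemma 3.1 for every level and moment, and Lemma 4.1 for every phase.

**Correctness.** NewPhase establishes the invariant by downward induction on $i$. Once $K_{i+1}$ is correct, Lemma 3.1(i) shows that Peel exposes every critical edge of level $i$.

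Now delete an old edge $e=\{u,v\}$ of level $\ell$. For $i\ge\ell$, the graph $G_{i+1}$ is unchanged, so no edge of level $i$ becomes critical. If $e\notin K_a$, then $e\notin\mathrm{MSF}(G)$. In that case $u$ and $v$ remain connected by edges of level at least $\ell$, and no $G_i$ has a component that splits.

Otherwise, consider iteration $i$, where $K_{i+1}$ is correct by induction. If $u$ and $v$ are still connected in $G_{i+1}$, they are connected in every $G_j$ with $j\le i+1$, and we may stop.

If they are not, one component of $G_{i+1}$ has split into $A$ and $B$. The newly critical edges of level $i$ are exactly those between $A$ and $B$. No hidden edge was critical before the split, so every edge of $\partial_{D_i}A$ ends in $B$. By Lemma 3.1(ii), Peel exposes all of them. The last line of the iteration then restores $H_i$.

**Cost of one call to Peel.** Bucket the edges of $K_{i+1}$ inside $A$ by time. In iteration $t$, obtain the classes in $A$ from the previous classes and the edges of time $t$. This takes time linear in $|A|$ plus the number of those edges. Since $T=O(k)$, the total is $O(\omega(A))$.

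Keep the sum of the vertex sketches of each class, at a cost of $O(k)$ per merge. Decode a class only if it is new or its sum has changed since it was last decoded. Skipping the other classes does not change the outcome.

There are at most $2|A|$ distinct classes, and each exposed edge changes at most two sums. By Lemma 2.2(a), the call takes expected time $O(\omega(A))$, plus $O(k)$ per exposed edge.

**Cost of one level.** By Observation 3.2, fewer than $nk$ edges are exposed at level $i$ in a phase. Exposing them, and sketching them again later, costs $O(nk^2)$.

Define $\bar\omega$ like $\omega$, but counting every edge that belongs to $K_{i+1}$ or $X_i$ at any time in the phase. Then $\omega\le\bar\omega$, and Lemma 4.1(a) gives

$$\bar\omega(V)=O(nk+n\log n+\Lambda n+f)=O(n\log n+f).$$

Apart from exposures, a split into $A$ and $B$ costs $O(\min\{\omega(A),\omega(B)\})$. This covers the lockstep search, the call to Peel and the scan of $X_i$. Charge $O(\bar\omega(x))$ to each vertex $x$ of the side with fewer vertices.

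Components of $G_{i+1}$ only split during a phase, so each vertex is charged at most $\log_2n$ times. The total, including NewPhase, is

$$O(\bar\omega(V)\log n)=O(n\log^2n+f\log n).$$

Since $k|A|\le\omega(A)$ and $k=\Theta(\log n)$, the same bound gives $\sum|A|=O(n\log n+f)$. This proves (b).

**Cost of the Cluster Forests.** The sets $H_i$ and $F$ change $O(\Lambda n+f)$ times in total, and each change affects $O(\Lambda)$ Cluster Forests. Connectivity queries occur only after an edge of $K_a$ is deleted, and then at most $\Lambda$ times. Adding the costs of the $\Lambda$ levels proves (a).

**Output and space.** Each inserted edge enters and leaves the buffer once. Also $|H_i|\le\min\{4n,|G_i|\}$. Together with Lemma 4.1 this proves (c).

At level $i$, allocate a sketch only for vertices that have an edge of that level when the phase starts. Degree counters identify these vertices. The sketches and $X_i$ then take $O(k\min\{n,|G_i|\})$ words, with $|G_i|$ measured at the start of the phase. By Lemma 4.1(b), this sums to $O(S(n,m_0))$.

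Each of the $\Lambda+1=O(\log n)$ graphs $K_i$ takes $O(|F|+n\log(2+m_0/n))$ words. The hash functions, counters and workspace take $O(n\log n)$ words, and the buffer takes $O(N)$. This proves (d). ∎

*Proof of Corollary 4.3.* Take $N=n$, $f=0$ and $\Lambda=O(\log n)$, and note that $m_0\le m+n$. The first phase uses only the buffer. Each later phase is charged to the $n$ updates before it. ∎

### C.3 Proof of Theorem 1.1

The modes and the upper block's phases depend only on the input. The substructure's input depends, in addition, only on $h_0,\dots,h_{b-1}$. So Lemma 4.2 applies to both blocks, and the output is a certificate with $O(M)$ edges.

**Time in (a).** An edge has level at least $b$ with probability $O(\log^{-4}n)$. An update to such an edge costs $O(\log^4n)$ amortized time in the substructure. It also causes $O(\log n)$ amortized changes to $F$, each of which costs $O(\log^2n)$ in the upper block. Together these contribute $O(1)$ expected time per input update.

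The rest of the bound in Lemma 4.2(a), with $\Lambda=b$, is $O(n\log^2n\log\log n)$ per phase. This is $O(\log n)$ per update. Sketch updates also take $O(\log n)$ time each.

**Time in (b).** Give each vertex sketch of the upper block a queue. Apply the queue when it holds $k$ updates, or when Peel reads the sketch. By Lemma 2.2(a), full queues cost $O((\log\log n)^3)$ per update.

By Lemma 4.2(b), the applications forced by Peel cost

$$O\big(b\,(n\log n+f)\,k\log^3k\big)=O\big(n\log^2n(\log\log n)^4+f\log^2n\big)$$

per phase. The term in $f$ contributes $O(1)$ per update, as above. Dividing the rest by $M/2$ gives $O((\log\log n)^4)$.

**Recourse and mode changes.** By Lemma 4.2(c), the amortized recourse in dense mode is $O(1)$. At least $M$ updates precede each mode change. Entering dense mode costs as much as $O(1)$ phases. Leaving it costs $O(M(\log\log n)^3)$, by Lemma 2.2(b). Either change alters $O(M)$ output edges. So all amortized bounds are preserved.

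**Space.** Sparse mode has $m\le2M$ and uses $O(n+m)$ words. Dense mode has $m\ge M/2$ and $m_0\le2m$. By Lemma 4.2(d) and Corollary 4.3, it uses $O(M+S(n,m))$ words. This gives the space bound in (b).

For (a), we have $S(n,m)=\Theta(M)$ when $m=\Theta(M)$. Moreover, $S(n,m)$ increases with $m$, while $S(n,m)/m$ decreases. Hence $n+m=O(S(n,m))$ in sparse mode, and $M+S(n,m)=O(\min\{m,S(n,m)\})$ in dense mode. ∎

### C.4 Proof of Theorem 1.2

(a) Run the given algorithm on the certificate of Theorem 1.1(a), and forward all queries to it. It receives $O(1)$ amortized updates per input update, and these do not depend on its own randomness. Its graph is stored by the certificate structure, so its space is within the same bound.

(b) Use the Las Vegas algorithm of [13], which has $U=O(\log n(\log\log n)^2)$ and $Q=O(\log n/\log\log\log n)$. We bound its space through its running time.

Let $x=\Theta(n\log n\log\log n)$ bound the size of the certificate. After every $x$ certificate changes, load the current certificate into a fresh instance. Each instance receives at most $2x$ updates, so its expected total update time is $O(xU)$.

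Keep the memory cells that it touches in a hash table. If its update time exceeds twice the expected bound, restart it from the current certificate. By Markov's inequality, restarts increase the expected time by only a constant factor. An instance never holds more than $O(xU)=O(n\log^2n(\log\log n)^3)$ words. ∎

## D Dynamic Cut Sparsifier Proofs

### D.1 Proof of Lemma 5.1

Let $\beta$ be a large constant, and set

$$s=\Theta(\log n),\qquad r=\max\{2c,\lceil\log^\beta n\rceil\},\qquad k=16rT,\qquad N=nk\lceil\log^\beta n\rceil.$$

Work in phases of $N$ updates, with a buffer and an old graph $\Gamma$ as before. Sketch the hidden set $D\subseteq\Gamma$ with capacity $k$, using Lemma 2.2(b). The set $W$ consists of the buffered and exposed edges.

Color the pairs with an $8rn$-uniform function $\chi$ with range $[r]$. For each color $j\le s$, run $\mathrm{Block}(0,L,n)$ on the old edges of that color, with $8rn$-uniform level functions. Keep its output $F^j$ in a Cluster Forest.

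Each color $j\le s$ defines times on $\Gamma$. Edges of other colors have time $\infty$. An edge of color $j$ has time $T+1$ at level $0$, its round at level $1$, and time $0$ at higher levels. This meets the hypothesis of Lemma 3.1. The sample is the color class, and the partitions $\mathcal Q_t$ can be computed from $F^j$.

**Invariant.** For every $j\le s$, the endpoints of every hidden edge are connected by old edges of color $j$.

At the start of a phase, move all edges into $D$ and call Peel$(V,D)$ for each of the $s$ colors. When a deletion splits a component of color $j$, find the cheaper side $A$ using the weights $k+\deg_{F^j}(x)$, and call Peel$(A,D)$. Parts (i) and (ii) of Lemma 3.1 show that this maintains the invariant.

**Connectivity.** Fix a moment and a pair $u,v$ that some cut of fewer than $c$ old edges separates, and fix one such cut. The probability that all of the colors $1,\dots,s$ appear in it is at most

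$$(c/r)^s+n^{-\gamma}\le2^{-s}+n^{-\gamma}.$$

So w.h.p. some color does not connect $u$ to $v$, and $\{u,v\}$ is not hidden. Take a union bound over all pairs and moments. Buffered edges can only increase connectivity.

**Cost.** Decoding every class in every iteration, a call to Peel takes time within a polylogarithmic factor of the weight of $A$. The charging argument of Appendix C.2 then bounds all peeling in a phase by $\tilde O(nk+f)$, where $f$ counts the changes to the sets $F^j$.

In expectation, an $O(s/r)$ fraction of the updates reaches a block. By Corollary 4.3, each of these accounts for polylogarithmic amortized time, including its share of $f$. The exponents in these polylogarithmic factors do not depend on $\beta$. So for large $\beta$, all of this work is $O(1)$ per update.

What remains is $O(1)$ sketch updates per input update, each costing $O((\log\log n)^3)$. The sketches and hash functions are allocated at the end of the first phase, which pays for them. The total space is $\tilde O(N)=\tilde O(cn)$.

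**Changes.** An insertion causes at most one entry into $D$, and a deletion causes at most one exit. An exposure causes one exit and at most one later entry. The first phase has no exposures, and by Observation 3.2 each later phase has fewer than $nk$. So $x$ updates cause at most $x+2nkx/N\le3x/2$ changes to $D$. Every change to $W$ comes from an input update or a change to $D$. ∎

### D.2 Proof of Theorem 1.3

Choose $J$ so that w.h.p. no pair passes all of $\sigma_0,\dots,\sigma_{J-1}$. Then $G^J$ is always empty. The input of filter $j$ has polynomial length and is independent of that filter's randomness and of $\sigma_j$. So Lemma 5.1 applies to every filter.

**Cost.** Each change to $D^j$ reaches $G^{j+1}$ with probability $1/2+o(1)$. Hence $x$ input updates cause $(3/4+o(1))^jx$ expected updates to filter $j$. Summing over $j$ gives the time and recourse bounds. The function $\sigma_j$ is allocated when filter $j$ completes its first phase. The total space is $\tilde O(Jcn)=\tilde O(n/\varepsilon^2)$.

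**Accuracy.** Fix $j$ and a moment, and condition on $G^j$ and $D^j$. The function $\sigma_j$ is uniform only on $2cn$ keys at a time, so for the analysis we divide $D^j$ into groups.

While at least $2cn$ edges are ungrouped, take $2cn$ of them and repeatedly remove from this set a nonempty cut of fewer than $c$ edges. Fewer than $cn$ edges are removed. The remaining edges form a new group, within which the endpoints of each edge are $c$-edge-connected. When fewer than $2cn$ edges are ungrouped, they form a final group.

Now apply the sampling theorem of Section 2.3 once per group.

- For a group other than the final one, apply it to the group itself, with $p_e=1/2$.
- For the final group, apply it to $G^j$, with $p_e=1/2$ on the group and $p_e=1$ elsewhere. Lemma 5.1 supplies the required connectivity.

Each application depends on at most $2cn$ values of $\sigma_j$, so w.h.p. all of them succeed. On any cut, the errors of the first kind sum to at most $\delta$ times its size in $G^j$. The error of the final group obeys the same bound. Hence for every $C\subseteq V$,

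$$|\partial_{W^j}C|+2|\partial_{G^{j+1}}C|=(1\pm2\delta)\,|\partial_{G^j}C|.$$

Since $G^J$ is empty and $\delta=\varepsilon/(8J)$, downward induction on $j$ gives

$$\sum_{j<J}2^j|\partial_{W^j}C|=(1\pm2\delta)^J|\partial_{G^0}C|=(1\pm\varepsilon)\,|\partial_{G^0}C|.\qquad∎$$
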